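\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Instability of the Liouville property]{Instability of the Liouville property for the Navier--Stokes equations in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

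\begin{abstract}
It is conjectured that bounded mild ancient solutions of the Navier--Stokes equations vanish in the half-space with the no-slip condition, and are constant in the whole space. We prove that in every dimension $n\ge3$ both statements become false after an arbitrarily small perturbation of the viscosity. The counterexamples are stationary and unforced. The viscosity can be a continuous scalar function, or a smooth tensor that is Newtonian outside a thin layer along the wall. For flows depending on two variables we find the exact decay rate at which the Liouville property becomes stable. The conjectures for exactly constant viscosity are not decided.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the system
\begin{equation}\label{NS}
\begin{array}{c}\vspace{1mm}
u_t-\dv(\A Du)+\na p=-\dv(u\otimes u),\qquad \dv u=0\quad\mbox{in }\R^n_+,\\
u|_{x_n=0}=0,
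\end{array}
\end{equation}
and the same equations in $\R^n$. Here $n\geq3$, $Du$ is the symmetric part of $\na u$, and $\A(x)$ is a positive linear map on trace-free symmetric matrices. A Newtonian fluid of viscosity $\mu(x)$ has $\A=2\mu$, and $\mu\equiv1$ gives the Navier--Stokes equations.

For $\mu\equiv1$ the problem is invariant under $u\mapsto\la u(\la x,\la^2t)$, and data that are small in a norm with this invariance produce global solutions. In the half-space this was shown by Cannone, Planchon and Schonbek \cite{CPS} and by Danchin and Zhang \cite{DZ}. Chang and Jin \cite{CJ,CJ2} extended the range of admissible Besov spaces and estimated the pressure. These works leave open what happens without smallness.

Rescaling turns that question into a Liouville problem. Seregin and \v Sver\'ak \cite{SS} proved that a singularity in $\R^3_+$ generates a nonzero mild bounded ancient solution in $\R^3_+$ or in $\R^3$. The following two conjectures would together exclude singularities of Type I.
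\begin{itemize}
\item[(L$_+$)] A mild bounded ancient solution in the half-space is zero \cite{SS}.
\item[(L)] A mild bounded ancient solution in the whole space is constant \cite{KNSS}.
\end{itemize}
The word ``mild'' excludes flows driven by a pressure that grows linearly. A stationary solution with bounded velocity and pressure is mild, and both conjectures are open even for such solutions.

The linear analogue of (L$_+$) follows from Jia, Seregin and \v Sver\'ak \cite{JSS}. Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} proved (L) for planar flows and for axisymmetric flows without swirl. In the half-plane, (L$_+$) holds if the kinetic energy is bounded \cite{Se}, or if the vorticity has one sign and the velocity has Type I decay \cite{GHM}; see \cite{SZ} for stationary flows with finite Dirichlet integral. Bang, Gui, Wang and Xie \cite{BGWX} treated bounded stationary flows that are periodic in one direction, for instance when the radial velocity is $o(1/r)$.

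The small data theory rests on linear estimates and on the size of the nonlinear term. We ask whether (L$_+$) and (L) could be equally robust, and we show that they are not. Write $x=(x'',y)$ with $y=(y_1,y_2)=(x_{n-1},x_n)$, and $\jp{y}=(1+|y|^2)^{1/2}$.

\begin{theo}\label{scalar}
Let $n\ge3$, $0<\beta<\frac12$ and $\ep>0$. There is a continuous function $\mu$ on $\R^n$ with
\[
|\mu(x)-1|\le\ep\jp{y}^{-\beta}
\]
for which the equations \eqref{NS} with $\A=2\mu$ have a stationary weak solution $(u,p)\in C^1(\R^n)\times C(\R^n)$ with these properties:
\begin{itemize}
\item[(1)] $u$, $\na u$ and $p$ are bounded;
\item[(2)] $u=0$ on $\{x_n=0\}$;
\item[(3)] for some $U>0$, $u\to\pm Ue_1$ as $x_n\to\pm\infty$ with $x_{n-1}$ fixed.
\end{itemize}
Thus $u$ violates {\rm(L)} for this viscosity, and its restriction to $\R^n_+$ violates {\rm(L$_+$)}.
\end{theo}

If anisotropy is allowed, everything is smooth and the perturbation is confined to a layer along the wall.

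\begin{theo}\label{tensor}
Let $n\ge3$, $0<\beta<1$, $\ep>0$, $K\in{\mathbb N}$, and put $\ga=(1-\beta)/3$. There is a smooth field $\B(y)$ of symmetric linear maps with
\[
|\na^j\B|\le\ep\jp{y}^{-\beta}\quad(0\le j\le K),\qquad
\B=0\ \mbox{ for }\ |x_n|\ge c\jp{x_{n-1}}^{1-\ga},
\]
such that \eqref{NS} with $\A=2+\B$ has a smooth stationary solution on $\R^n$ satisfying {\rm(1)--(3)}. It depends only on $y$, and $|u_{n-1}|+|u_n|\le c\jp{y}^{-\beta}$.
\end{theo}

The last estimate cannot be improved to $\beta=1$. That rate becomes possible, even with a perturbation of compact cross-section, as soon as $u$ is allowed to grow slightly.

\begin{theo}\label{sharp}
Consider stationary solutions depending only on $y$, with $\na u$ bounded and
\begin{equation}\label{crit}
|u_{n-1}|+|u_n|\le c\jp{y}^{-1}.
\end{equation}
\begin{itemize}
\item[(1)] Let $\A(y)$ be bounded, measurable and uniformly positive. Every bounded solution of this kind in $\R^n_+$ is zero, and every such solution in $\R^n$ is constant.
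\item[(2)] For every $\ep>0$ and $K\in{\mathbb N}$ there is a smooth symmetric $\B(y)$, supported in $|y|\le2$ and with $\|\B\|_{C^K}\le\ep$, such that \eqref{NS} with $\A=2+\B$ has a nonzero smooth solution of this kind in $\R^n_+$ with $|u|\le c\jp{y}^\ep$.
\end{itemize}
\end{theo}

\begin{rem}
\begin{itemize}
\item[(1)] These theorems do not disprove {\rm(L$_+$)} or {\rm(L)} for $\mu\equiv1$, because the amplitude $U$ tends to infinity as $\ep\to0$. They show that a proof of either conjecture, even for stationary flows, must break down under an error $\dv F$ with $|F|\le\ep\jp{y}^{-\beta}|Du|$, however small $\ep$ is. Obstructions of this kind for the regularity problem were found by Scheffer \cite{Sch} and Tao \cite{Tao}.
\item[(2)] If the decay of $\B$ is given up, the perturbation can be chosen to do no work; see Remark \ref{skew}.
\end{itemize}
\end{rem}

Theorems \ref{scalar} and \ref{tensor} are deduced from a planar statement. We look for a flow $A\te(y)e_1+b(y)$, where $b$ takes values in the $y$-plane and $A$ is a large constant. This leads to
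\begin{equation}\label{planar}
b\cdot\na\te=\De\te,\qquad b\cdot\na b-\De b+\na q=\dv\si,\qquad\dv b=0\quad\mbox{in }\R^2,
\end{equation}
where $\si$ is an error stress. The classes $S^m$ and the strips below are defined in Section \ref{notation}.

\begin{theo}\label{thm-planar}
Let $0<\ga<\frac13$. There is a smooth solution $(\te,b,q,\si)$ of \eqref{planar}, with $\si$ symmetric and trace-free, such that:
\begin{itemize}
\item[(1)] $\te$, $b$ and $\si$ vanish on $\{y_2=0\}$;
\item[(2)] $|\te|<3$, $\pa_2\te>0$, and $\te\to\pm3$ as $y_2\to\pm\infty$ with $y_1$ fixed;
\item[(3)] $|b|\le c\jp{y}^{2\ga-1}$, and $\na\te$, $\na b$, $q$ are bounded;
\item[(4)] $\te\in S^0$, $b\in S^{2\ga-1}$, $\si\in S^{4\ga-2}$, the support of $\si$ lies in a strip, and $\pa_2\te\ge c\jp{y_1}^{\ga-1}$ on every strip.
\end{itemize}
\end{theo}

The field $b$ consists of two jets running along the wall, in the manner of Glauert \cite{Gl}, fed by a potential inflow from above. The local Reynolds number of the inflow grows like $|y|^\ga$. This lets it carry the value $\te=3$ from infinity down to the wall layer. The amplitude $A$ does not appear in \eqref{planar}, so the shear $A\na\te$ can be made as large as we like compared with $\si$. An arbitrarily weak coupling then suffices to drive the jets.

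The feedback between a streamwise flow and a cross-flow is modelled on the self-sustaining processes of Hall and Smith \cite{HS} and Waleffe \cite{Wa}, in which waves supply the stress. Whether waves can supply it here, with $\mu\equiv1$, is left open. Reading off coefficients from a prescribed solution goes back to De Giorgi \cite{DG}. The passage to a scalar viscosity adapts the iteration of Nash \cite{Na}, with localized plane waves as in \cite{DLS}.

Section \ref{notation} fixes notation and definitions. Section \ref{prelim} collects four lemmas, two of which are proved in the appendices. Theorems \ref{thm-planar} and \ref{tensor} are proved in Section \ref{sec-planar}, Theorem \ref{scalar} in Section \ref{nonlinear}, and Theorem \ref{sharp} in Section \ref{sec-sharp}.

\section{\bf Notation, function spaces and definitions of weak solutions}\label{notation}

The letter $c$ denotes positive constants that may change from line to line. We write $\M$ for the space of trace-free symmetric $n\times n$ matrices, with inner product $M:M'$. Planar vectors and matrices are placed in the last two coordinates of $\R^n$. For functions of $y$ we write $\pa_i=\pa/\pa y_i$ and $\na^\perp=(\pa_2,-\pa_1)$.

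Fix $0<\ga<\frac13$ and put
\[
\de(y_1)=\jp{y_1}^{1-\ga},\qquad \eta=y_2/\de(y_1).
\]
A \emph{strip} is a set $\{|\eta|\le L\}$. On a strip, $\jp y$ and $\jp{y_1}$ are comparable. A smooth function belongs to $S^m$ if, written as $f(y_1,\eta)$, it satisfies
\[
|\pa_{y_1}^j\pa_\eta^kf|\le c_{j,k,L}\jp{y_1}^{m-j}\qquad\mbox{for }|\eta|\le L
\]
for all $j,k,L$. For the derivatives in the original variables, the chain rule gives
\begin{equation}\label{rules}
S^mS^{m'}\subset S^{m+m'},\qquad\pa_1S^m\subset S^{m-1},\qquad\pa_2S^m\subset S^{m-1+\ga}.
\end{equation}
If $f\in S^m$ is supported in a strip, then $\int_{-\infty}^{y_2}f\,dy_2\in S^{m+1-\ga}$. If $f\in S^m$ and $f\ge c\jp{y_1}^m$ on every strip, then $1/f\in S^{-m}$.

\begin{defin}[Stationary weak solution]
Let $\Omega$ be $\R^n$ or $\R^n_+$. A pair $(u,p)$, with $u$ locally Lipschitz on $\overline\Omega$ and $p\in L^2_{loc}(\overline\Omega)$, is a stationary weak solution if $\dv u=0$, $u=0$ on $\pa\Omega$, and
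\[
\dv(u\otimes u-\A Du+pI)=0
\]
in the sense of distributions in $\Omega$.
\end{defin}

\begin{defin}[Approximate solution]
Let $V\subset\R^n$ be open. An approximate solution in $V$ is a smooth quadruple $(u,\mu,p,\rho)$, with $\mu>0$ and $\rho$ valued in $\M$, such that
\begin{equation}\label{approx}
\dv u=0,\qquad\dv(u\otimes u-2\mu Du-\rho+pI)=0.
\end{equation}
\end{defin}

\section{\bf Preliminary estimates}\label{prelim}

\subsection{Potential inflow}

For $y_2>0$ write $y_1+iy_2=re^{i\varphi}$ with $0<\varphi<\pi$. Define
\begin{gather*}
\phi+i\psi_0=(y_2+iy_1)^\ga,\qquad\kappa=\sin\tfrac{\ga\pi}2,\\
d_+=r^\ga\sin\ga\varphi,\qquad d_-=r^\ga\sin\ga(\pi-\varphi),\qquad E=e^{-\kappa d_+}+e^{-\kappa d_-}.
\end{gather*}
Then $\na^\perp\psi_0=-\na\phi$, $\psi_0(0,y_2)=0$, $0<E<2$, and $E$ is even in $y_1$. The next lemma uses Boussinesq's observation \cite{Bo} that advection and diffusion in a potential flow have constant coefficients in the variables $(\phi,\psi_0)$.

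\begin{lemm}\label{outer}
We have $\na^\perp\psi_0\cdot\na E=\De E$ and $\pa_2E<0$. On each set $\{L_1\le\eta\le L_2\}$ with $L_1>0$, the function $E$ satisfies the estimates of $S^0$, and $E\ge c$, $-\pa_\eta E\ge c$. Moreover $\sup_{y_1}E(y_1,\eta)\to0$ as $\eta\to\infty$.
\end{lemm}

\begin{proof}
The functions $d_\pm=\kappa\phi\mp\psi_0\cos\frac{\ga\pi}2$ are harmonic and satisfy
\[
|\na d_\pm|^2=|\na\phi|^2,\qquad\na\phi\cdot\na d_\pm=\kappa|\na\phi|^2 .
\]
Hence each exponential solves the equation.

By symmetry we may now assume $y_1\ge0$. There $d_+\le d_-$, and
\[
\pa_2d_+=\ga r^{\ga-1}\cos(1-\ga)\varphi>0,\qquad\pa_2(d_++d_-)=2\kappa\pa_2\phi>0 .
\]
Therefore $-\pa_2E\ge\kappa e^{-\kappa d_-}\pa_2(d_++d_-)>0$.

Write ${\rm Im}(1+is)^\ga=sF(s)$, where $F$ is smooth and $F(0)=\ga$. For $y_1\ge1$,
\[
d_+=\eta\,y_1^{\ga-1}\de\,F(\eta\de/y_1).
\]
So $d_+$ satisfies the estimates of $S^0$, and $d_+\to\ga\eta$, $\pa_\eta d_+\to\ga$ as $y_1\to\infty$, uniformly for bounded $\eta$. Since $d_-\ge\kappa r^\ga$, the function $e^{-\kappa d_-}$ and its derivatives decay faster than any power of $y_1$. Thus $E\to e^{-\kappa\ga\eta}$ together with its $\eta$-derivative. Compactness in the remaining range of $y_1$ gives the stated bounds.

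Finally, $E$ decreases to $0$ as $\eta\to\infty$ at each point of the compactified $y_1$-axis. By Dini's theorem the convergence is uniform.
\end{proof}

\subsection{Absorbing a stress into the viscosity tensor}

\begin{lemm}\label{absorb}
Let $(\te,b,q,\si)$ be a smooth solution of \eqref{planar} in the plane or a half-plane, with $\si$ symmetric and trace-free and $\na\te\ne0$. Put $v=A\te e_1+b$ and $G=\frac12(e_1\otimes\na\te+\na\te\otimes e_1)$, and define for $M\in\M$
\begin{equation}\label{B}
\B M=\frac{(G:M)\si+(\si:M)G}{A|G|^2}-\frac{(\si:Db)(G:M)}{A^2|G|^4}\,G .
\end{equation}
Then $\B$ is symmetric, and $(v,q)$ solves the stationary equations with $\A=2+\B$.
\end{lemm}

\begin{proof}
By \eqref{planar}, $v\cdot\na v-\De v+\na q=\dv\si$. We have $Dv=AG+Db$ and $G:Db=G:\si=0$. Hence $\B Dv=\si$.
\end{proof}

\subsection{Decomposition of a stress}

For a unit vector $k\in\R^n$ and $D\in\M$ put
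\[
a=Dk-(k\cdot Dk)k,\qquad P_kD=a\otimes k+k\otimes a,\qquad Q_kD=D-P_kD .
\]
Note that $a\cdot k=0$ and $(Q_kD)k=(k\cdot Dk)k$.

\begin{lemm}\label{decomp}
Let $J=n(n+1)/2$. For $D,\rho\in\M$ with $D\ne0$, there are unit vectors $k_1,\dots,k_J$, numbers $c_j\ge0$ and $\ell\in\R$ such that
\[
\rho=\sum_{j=1}^Jc_jQ_{k_j}D+2\ell D,\qquad\sum_jc_j+|\ell|\le c\,\frac{|\rho|}{|D|},
\]
where $c$ depends only on $n$.
\end{lemm}
\begin{proof}
See Appendix \ref{appA}.
\end{proof}

\subsection{Laminates}

\begin{lemm}\label{step}
Let $(u,\mu,p,\rho)$ be an approximate solution in $V$. Let $k$ be a unit vector, and let $m\in C_c^\infty(V)$ with $|m|\le\frac12$. For every $\la\ge1$ there is an approximate solution $(\tilde u,\tilde\mu,\tilde p,\tilde\rho)$, equal to the given one outside ${\rm supp}\,m$, such that
\begin{gather*}
\tilde\mu=\frac{\mu}{1+m\cos(\la k\cdot x)},\qquad\tilde u-u=O(\la^{-1}),\\
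|\na\tilde u-\na u|+\mu^{-1}|\tilde p-p|\le c|m||Du|+O(\la^{-1}),\\
\tilde\rho=\rho-2\mu\big((1-m^2)^{-1/2}-1\big)Q_kDu+O(\la^{-1}).
\end{gather*}
Here $c$ depends only on $n$. The terms $O(\la^{-1})$ are uniform in $x$, with constants depending on the given functions.
\end{lemm}
\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\section{\bf Proofs of Theorems \ref{thm-planar} and \ref{tensor}}\label{sec-planar}

We choose $\te$ first. The first equation of \eqref{planar} then determines $b$, and the second determines $\si$.

\subsection{Construction of $\te$}

Put
\[
\te_0=\frac{y_2}{\de}-\frac{y_2^3}{6}\Big(\frac1\de\Big)''=\eta-\frac{\de^3}{6}\Big(\frac1\de\Big)''\eta^3 .
\]
Then $\te_0\in S^0$ and
\begin{equation}\label{flat}
\De\te_0=-\tfrac16\,y_2^3\,(1/\de)''''.
\end{equation}
Choose $\eta_0>0$ so that $\te_0\le1$ and $\pa_\eta\te_0\ge\frac12$ for $0\le\eta\le\eta_0$. Let $\chi(\eta)$ be smooth, even and nonincreasing in $|\eta|$, with $\chi=1$ for $|\eta|\le\eta_0/2$ and $\chi=0$ for $|\eta|\ge\eta_0$. Define
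\[
\te=\chi\te_0+(1-\chi)(3-E)\qquad(y_2\ge0),
\]
and extend $\te$ as an odd function of $y_2$. It is smooth, even in $y_1$, and belongs to $S^0$. For $\eta\geq0$,
\[
\pa_\eta\te=\chi\,\pa_\eta\te_0-(1-\chi)\pa_\eta E+|\chi'|(3-E-\te_0),
\]
and the last term is nonnegative. By Lemma \ref{outer}:
\begin{itemize}
\item on every strip, $\pa_\eta\te\ge c$ and $\sup|\te|<3$;
\item $\te\to\pm3$ as $\eta\to\pm\infty$, uniformly in $y_1$.
\end{itemize}
This proves (2) of Theorem \ref{thm-planar}, and the assertions on $\te$ in (1) and (4).

\subsection{Construction of $b$}

The map $(y_1,\eta)\mapsto(y_1,\te)$ is a diffeomorphism onto $\R\times(-3,3)$. Every strip lies in a set $\{|\te|\le t\}$ with $t<3$, and conversely. The vector fields $\jp{y_1}\pa_{y_1}|_\te$ and $\pa_\te$ are combinations of $\jp{y_1}\pa_{y_1}|_\eta$ and $\pa_\eta$ with coefficients in $S^0$, and conversely. So the classes $S^m$ can equally be defined in the variables $(y_1,\te)$.

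For a function $f$ written in these variables, put
\[
{\mathcal I}f(y_1,\te)=\int_0^{y_1}f(s,\te)\,ds .
\]
The operator ${\mathcal I}$ maps $S^m$ into $S^{m+1}$ if $m>-1$, and into $S^0$ if $m<-1$. The derivative along a level curve of $\te$ is $\pa_1-(\pa_1\te/\pa_2\te)\pa_2$, so
\begin{equation}\label{I}
\na^\perp({\mathcal I}f)\cdot\na\te=-f\,\pa_2\te .
\end{equation}
Define
\[
\psi=-{\mathcal I}\big(\De\te/\pa_2\te\big),\qquad b=\na^\perp\psi .
\]
By \eqref{I}, $b\cdot\na\te=\De\te$. The function $\psi$ is odd in both variables. By \eqref{flat} it vanishes to third order on $\{y_2=0\}$, so $b=0$ there. Since $\De\te\in S^{2\ga-2}$ and $1/\pa_2\te\in S^{1-\ga}$, we get
\begin{equation}\label{orders}
\psi\in S^\ga,\qquad b_1\in S^{2\ga-1},\qquad b_2\in S^{\ga-1}.
\end{equation}

Let $t_*=\sup_{y_1}\te(y_1,\eta_0)<3$. A level curve $\{\te=t\}$ with $t>t_*$ lies entirely in $\{\eta>\eta_0\}$, where $\te=3-E$. By Lemma \ref{outer}, $\psi$ and $\psi_0$ have the same derivative along this curve. Both vanish at $y_1=0$, so they agree on it. Hence there is $\eta_1>\eta_0$ such that
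\[
\psi=\psi_0\qquad\mbox{for }\eta\ge\eta_1 .
\]
In particular $b$ is a potential flow for $|\eta|\ge\eta_1$, with $|b|=\ga|y|^{\ga-1}$. In that region $\na b$ and $\na E$ are bounded. Together with \eqref{orders}, this proves the bounds on $b$, $\na b$ and $\na\te$ in (3).

\subsection{Construction of $(q,\si)$}

The residual
\[
N=b\cdot\na b-\De b-\tfrac12\na|b|^2
\]
vanishes for $|\eta|\ge\eta_1$. By \eqref{rules} and \eqref{orders}, $N_1\in S^{4\ga-3}$ and $N_2\in S^{5\ga-3}$. The component $N_1$ is odd in $y_1$ and even in $y_2$, and $N_2$ is odd in $y_2$.

The function $F(y_1)=\int_\R N_1\,dy_2\in S^{3\ga-2}$ is odd, and it is integrable because $\ga<\frac13$. Therefore $T(y_1)=-\int_{y_1}^\infty F$ is even and belongs to $S^{3\ga-1}$. Put
\begin{gather*}
\tau_{11}=\frac{T\,\chi(\eta)}{\de\int_\R\chi},\qquad
\tau_{12}=\tau_{21}=\int_{-\infty}^{y_2}(N_1-\pa_1\tau_{11})\,dy_2,\\
\tau_{22}=\int_{-\infty}^{y_2}(N_2-\pa_1\tau_{12})\,dy_2 .
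\end{gather*}
The integrand defining $\tau_{12}$ is even in $y_2$ and has total integral $F-T'=0$. So $\tau_{12}$ is odd in $y_2$ and supported in $|\eta|\le\eta_1$. The integrand defining $\tau_{22}$ is then odd, so $\tau_{22}$ is supported in the same strip. We have $\dv\tau=N$ and $\tau\in S^{4\ga-2}$.

Next we make $\tau$ a multiple of the identity on the wall. Let
\[
\Lambda=\tfrac12y_2^2\,\chi(\eta)\,(\tau_{22}-\tau_{11})(y_1,0)\in S^{2\ga},
\]
and add to $\tau$ the divergence-free matrix
\[
\begin{pmatrix}\pa_2^2\Lambda&-\pa_1\pa_2\Lambda\\-\pa_1\pa_2\Lambda&\pa_1^2\Lambda\end{pmatrix}\in S^{4\ga-2}.
\]
The new $\tau$ has $\tau_{12}=0$ and $\tau_{11}=\tau_{22}$ on $\{y_2=0\}$. Let $\si$ be its trace-free part as a $2\times2$ matrix, and put $q=-\frac12|b|^2-\frac12{\rm tr}\,\tau$. Then \eqref{planar} holds, $\si$ vanishes on the wall, and $q$ is bounded. Theorem \ref{thm-planar} is proved.

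\subsection{Proof of Theorem \ref{tensor}}

Apply Lemma \ref{absorb} to the solution just constructed, with $\ga=(1-\beta)/3$. We have
\[
G\in S^{\ga-1},\qquad|G|^{-2}\in S^{2-2\ga},\qquad Db\in S^{3\ga-2}.
\]
So the two terms of \eqref{B} lie in $A^{-1}S^{3\ga-1}$ and $A^{-2}S^{5\ga-2}$. They are supported in a fixed strip. For $A\ge1$ it follows that $|\na^j\B|\le c_jA^{-1}\jp y^{-\beta}$. Taking $A$ large proves Theorem \ref{tensor}, with $u=A\te e_1+b$, $p=q$ and $U=3A$.

\begin{rem}\label{skew}
The same flow solves \eqref{NS} with a skew-symmetric $\B$ satisfying $|\B|\le c/A$. Since $\si:Db/\pa_2\te\in S^{6\ga-3}$ and $6\ga-3<-1$, the field
\[
h=A^{-1}\na^\perp{\mathcal I}(\si:Db/\pa_2\te)
\]
lies in $A^{-1}S^{\ga-1}$ and is supported in a strip. Put $\si'=\si+e_1\otimes h+h\otimes e_1$. Then $\dv\si'=\dv\si$, and \eqref{I} gives $\si':Du=0$. Hence
\[
\B M=\frac{(Du:M)\si'-(\si':M)Du}{|Du|^2}
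\]
satisfies $\B Du=\si'$. For this choice the dissipation is exactly $2|Du|^2$ at every point.
\end{rem}

\section{\bf Scalar viscosity}\label{nonlinear}

This section proves Theorem \ref{scalar}. We remove the stress $\si$ by adding faster and faster oscillations to the velocity and the viscosity.

\subsection{Approximating solutions}

\begin{lemm}\label{stage}
There are $\om_0,c_1>0$, depending only on $n$, with the following property. Let $\om$ and $e$ be positive continuous functions on $V$, with $\om\le\om_0$. Let $(u,\mu,p,\rho)$ be an approximate solution in $V$ with
\[
\tfrac12\le\mu\le2,\qquad Du\ne0,\qquad|\rho|\le\om^2|Du| .
\]
Then there is an approximate solution $(\tilde u,\tilde\mu,\tilde p,\tilde\rho)$ with $|\tilde\rho|\le(\om/2)^2|D\tilde u|$ and
\[
|\tilde u-u|\le e,\qquad|\tilde\mu-\mu|\le c_1\om,\qquad|\na\tilde u-\na u|+|\tilde p-p|\le c_1\om|Du| .
\]
The lemma remains true, with the same $c_1$, if $\om_0$ is decreased.
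\end{lemm}

\begin{proof}
All constants in this proof depend only on $n$, provided $\om_0$ is small.

Every open cover of $V$ has a locally finite refinement of multiplicity at most $n+1$. So there is such a cover by relatively compact open sets $V_i$, with points $x^i\in V_i$, such that on $V_i$
\begin{gather*}
\om(x^i)\le2\om,\qquad|\mu-\mu(x^i)|\le\om_0,\\
|Du-D_i|\le\om_0|Du|,\qquad|\rho-\rho(x^i)|\le\om_0\om^2|Du|,
\end{gather*}
where $D_i=Du(x^i)$. Choose $\chi_i\in C_c^\infty(V_i)$ with $\sum\chi_i^2=1$. By Lemma \ref{decomp},
\begin{equation}\label{frozen}
\rho(x^i)=\mu(x^i)\Big(\sum_{j=1}^Jc_{ij}Q_{k_{ij}}D_i+2\ell_iD_i\Big),
\end{equation}
with $c_{ij}+|\ell_i|\le c\,\om^2$ on $V_i$.

Put $\ell=\sum\chi_i^2\ell_i$. First replace $\mu$ by $(1+\ell)\mu$ and $\rho$ by $\rho-2\ell\mu Du$; this preserves \eqref{approx}. Then apply Lemma \ref{step} successively for all pairs $(i,j)$, each time to the current approximate solution, with
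\[
k=k_{ij},\qquad m=\chi_i\sqrt{c_{ij}} .
\]
At each application take $\la$ so large that the terms $O(\la^{-1})$ are at most $\min(e,\om^3|Du|)/((n+1)J)$ on the compact set ${\rm supp}\,m$. Here and below $u$ and $\mu$ denote the original fields.

The process is locally finite, so its result is smooth. Each point is affected by at most $(n+1)J$ applications, and $|m|\le c\,\om$ in each. By induction, all intermediate viscosities differ from $\mu$ by at most $c\,\om$. Likewise all intermediate velocity gradients and pressures differ from the original ones by at most $c\,\om|Du|$. This gives the three estimates for the differences.

Since $2((1-m^2)^{-1/2}-1)=m^2+O(m^4)$, the application with index $(i,j)$ subtracts from the stress
\[
\chi_i^2\,\mu(x^i)\,c_{ij}Q_{k_{ij}}D_i+O(\om_0\om^2|Du|).
\]
Similarly, the first replacement subtracts $2\sum\chi_i^2\mu(x^i)\ell_iD_i+O(\om_0\om^2|Du|)$. Summing and using \eqref{frozen}, we find
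\[
\tilde\rho=\sum_i\chi_i^2\big(\rho-\rho(x^i)\big)+O(\om_0\om^2|Du|)=O(\om_0\om^2|Du|).
\]
For small $\om_0$ we have $|D\tilde u|\ge\frac12|Du|$, and so $|\tilde\rho|\le\frac14\om^2|D\tilde u|$.
\end{proof}

\subsection{Uniform boundedness}

Let $\ga=(1-2\beta)/3$, take $(\te,b,q,\si)$ from Theorem \ref{thm-planar}, and put $v=A\te e_1+b$. Then
\[
(u^0,\mu^0,p^0,\rho^0)=(v,1,q,\si)
\]
is an approximate solution in $V=\{x_n\ne0\}$, and $|Dv|\ge A|\na\te|/\sqrt2>0$.

The stress $\si\in S^{4\ga-2}$ is supported in a strip and vanishes at $\eta=0$. Also $|\eta|\le|x_n|$. Using the lower bound for $\pa_2\te$, we obtain
\begin{equation}\label{omega}
|\si|\le\om^2|Dv|,\qquad\om=c_2A^{-1/2}\jp y^{-\beta}\min(1,|x_n|)^{1/2},
\end{equation}
with $c_2$ independent of $A$. Take $A$ so large that $\om\le\om_0$, $c_1\om\le\frac18$ and $2c_1c_2A^{-1/2}\le\ep$. Put $e=x_n^2/(1+x_n^4)$.

Construct $(u^{j+1},\mu^{j+1},p^{j+1},\rho^{j+1})$ from $(u^j,\mu^j,p^j,\rho^j)$ by Lemma \ref{stage}, with $2^{-j}\om$ and $2^{-j-1}e$ in place of $\om$ and $e$. By induction,
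\[
|\mu^j-1|\le2c_1\om\le\tfrac14,\qquad|\na u^j-\na v|\le4c_1\om|Dv|\le\tfrac12|Dv| ,
\]
and $|\rho^j|\le4^{-j}\om^2|Du^j|$. Thus $\frac12|Dv|\le|Du^j|\le2|Dv|$, and the lemma applies at every stage.

\subsection{Uniform convergence}

The increments of $u^j$, $\na u^j$, $\mu^j$ and $p^j$ are bounded by a constant times $2^{-j}$, and $\rho^j\to0$ uniformly. So the sequence converges to $(u,\mu,p)$ with $u\in C^1(V)$ and $\mu,p\in C(V)$. The limit satisfies
\begin{equation}\label{limit}
|u-v|\le e,\qquad|\mu-1|\le2c_1\om,\qquad|\na u-\na v|+|p-q|\le4c_1\om|Dv| .
\end{equation}
Passing to the limit in \eqref{approx} gives
\[
\dv u=0,\qquad\dv(u\otimes u-2\mu Du+pI)=0\qquad\mbox{in }V.
\]

\subsection{Existence}

On $\{x_n=0\}$ set $(u,\mu,p)=(0,1,q)$. Both $\om$ and $e/|x_n|$ tend to zero at this hyperplane. By \eqref{limit}, $u\in C^1(\R^n)$ and $\mu,p\in C(\R^n)$. The tensor $u\otimes u-2\mu Du+pI$ is therefore continuous. It is divergence-free on each side of the hyperplane, hence in all of $\R^n$.

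The bound on $\mu-1$ and properties (1)--(3) follow from \eqref{omega}, \eqref{limit} and Theorem \ref{thm-planar}. Theorem \ref{scalar} is proved.

\section{\bf Proof of Theorem \ref{sharp}}\label{sec-sharp}

\subsection{The Liouville theorem}

We work in the $y$-plane or half-plane and write $b=(u_{n-1},u_n)$. For $R\ge1$ let $\Omega_R$ be the part of the domain where $R<|y|<2R$. Let $\zeta$ be a cutoff equal to $1$ for $|y|\le R$ and to $0$ for $|y|\ge2R$, with $|\na\zeta|\le c/R$. In the half-plane put $\bar u=0$. In the plane let $\bar u$ be the mean of $u-b$ over $\Omega_R$.

The function $b\cdot\na\zeta^2$ has integral zero. By Bogovski\u\i's theorem \cite[Section III.3]{Ga} and \eqref{crit}, there is a planar field $w\in H^1_0(\Omega_R)$ with
\[
\dv w=b\cdot\na\zeta^2,\qquad\|\na w\|_{L^2}\le c/R .
\]
Test the equation with the solenoidal field $\zeta^2(u-\bar u)-w$. The convective terms equal
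\[
-\tfrac12\int|u-\bar u|^2\,b\cdot\na\zeta^2+\int b\otimes b:\na w,
\]
and both are estimated by \eqref{crit}. Positivity of $\A$, Young's inequality and Korn's inequality for $\zeta(u-\bar u)$ give
\begin{equation}\label{cacc}
\int_{|y|<R}|\na u|^2\le\frac c{R^2}\|u-\bar u\|^2_{L^2(\Omega_R)}+\frac cR\|\na u\|_{L^2(\Omega_R)}+\frac c{R^2}.
\end{equation}
The right side is bounded in $R$, since $u$ and $\na u$ are bounded. Hence $\na u\in L^2$. By Poincar\'e's inequality and \eqref{crit}, the first term on the right is at most $c\|\na u\|^2_{L^2(\Omega_R)}+cR^{-2}$. So the right side of \eqref{cacc} tends to zero, and $\na u=0$. This proves (1).

\subsection{Jeffery--Hamel flows}

For (2) we use radial flows with zero flux; compare \cite{Sv}. Let $m$ be a large multiple of $4$ and put $L=2\pi/m$. A bar denotes the mean over a period, and $\|f\|^2=\overline{f^2}$.

Among $L$-periodic functions of mean zero, maximize $\overline{f^3}$ subject to $\|f'\|^2-4\|f\|^2=1$. The quadratic form is positive definite, so the maximum is attained and is positive. A multiple of the maximizer is a nonzero smooth solution of
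\[
f''+4f+f^2=\overline{f^2},\qquad\overline f=0 .
\]
Translate it so that $f(0)=0$. In polar coordinates $(r,\varphi)$ on the half-plane, the pair
\[
b_0=\frac{f(\varphi)}r\,e_r=\na^\perp\int_0^\varphi f,\qquad q_0=\frac{4f-\overline{f^2}}{2r^2}
\]
solves the stationary Navier--Stokes equations for $r>0$. Both $b_0$ and its stream function vanish at $\varphi=0$ and $\varphi=\pi$.

Let $F$ and $H$ be periodic of mean zero, with $H'=F$ and $F'=f$. We claim that $\|F\|\ge cm$. Multiplying the equation by $f$ gives $\frac34\|f'\|^2\le\overline{f^3}$. We also have $\sup f^2\le2L\|f\|\|f'\|$ and $\|f\|^2\le\|F\|\|f'\|$. Therefore
\[
\tfrac34\|f'\|^2\le(2L)^{1/2}\|F\|^{5/4}\|f'\|^{7/4}.
\]
Since $\|f'\|\ge m^2\|F\|$, the claim follows.

Put $s_0=11/\|F\|$. For large $m$ we have $s_0\le\min(\ep,1)$ and $|s_0H|\le11L\le1$. With $g_0=e^{s_0H}\sin\varphi$, integration by parts gives
\[
\int_0^\pi\big(g_0'^2+s_0fg_0^2\big)=\int_0^\pi e^{2s_0H}\big(\cos^2\varphi-s_0^2F^2\sin^2\varphi\big)\le\frac{\pi e^2}2-\frac{121\pi}{4e^2}<0 .
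\]
So the first Dirichlet eigenvalue of $-\pa_\varphi^2+sf$ on $(0,\pi)$ is negative at $s=s_0$. It equals $1$ at $s=0$, and hence it equals $s^2$ for some $s\in(0,s_0)$. If $g>0$ is the corresponding eigenfunction, then $\Theta=r^sg(\varphi)$ solves $b_0\cdot\na\Theta=\De\Theta$ and vanishes on the wall.

\subsection{Removing the singularity}

Let $\chi(r)$ be smooth, with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$. Put $b=\na^\perp(\chi\int_0^\varphi f)$. This field is smooth, vanishes on the wall, and satisfies \eqref{crit}.

On the half-disc of radius $R>3$, solve $b\cdot\na\te_R=\De\te_R$ with boundary values $\chi\Theta$. Then $\te_R\ge0$. The difference $\te_R-\chi\Theta$ has zero boundary values, and its equation has a fixed smooth source supported in $r\le2$. The energy identity bounds its Dirichlet integral uniformly in $R$. Local elliptic estimates bound it for $r\le3$, and the maximum principle then bounds it everywhere.

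A subsequence converges to a smooth solution $\te\ge0$ that vanishes on the wall and satisfies $|\te-\chi\Theta|\le c$. Rescaled elliptic estimates give $|\na\te|\le c\jp y^{s-1}$. The strong maximum principle gives $\te>0$ in the interior, and Hopf's lemma gives $\pa_2\te>0$ on the wall.

We show that $\te$ has no interior critical point, by a classical planar argument. First, $\{\te<t\}$ is connected for every $t>0$. Indeed, suppose that $W$ is a component not containing the wall, and put $z=(t-\te){\bf 1}_W$. This function is bounded and vanishes on the wall. Testing the equation with $\zeta^2z$ gives
\[
\int_{|y|<R}|\na z|^2\le cR^{-2}\|z\|^2_{L^2(\Omega_R)} .
\]
As after \eqref{cacc}, this forces $z=0$, a contradiction.

Now let $y^0$ be an interior critical point and $t=\te(y^0)$. By the Hartman--Wintner theorem \cite{HW}, the leading term of $\te-t$ at $y^0$ is a nonzero homogeneous harmonic polynomial of degree at least two. So the sign of $\te-t$ alternates in at least four sectors at $y^0$. Join two negative sectors by a path in $\{\te<t\}$. This yields a Jordan curve through $y^0$ on which $\te\le t$ and which encloses points where $\te>t$. That contradicts the maximum principle.

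The residual $N=b\cdot\na b-\De b+\na(\chi q_0)$ is supported in $r\le2$. So is the symmetric matrix $\tau$ defined by
\[
\tau_{11}=0,\qquad\tau_{12}=-\int_{y_2}^\infty N_1\,dy_2,\qquad\tau_{22}=-\int_{y_2}^\infty(N_2-\pa_1\tau_{12})\,dy_2,
\]
and $\dv\tau=N$. Let $\si$ be the trace-free part of $\tau$, and put $q=\chi q_0-\frac12{\rm tr}\,\tau$. Then \eqref{planar} holds in the half-plane, and $\na\te\ne0$ on its closure. Lemma \ref{absorb} gives $\|\B\|_{C^K}\le c/A$ for $A\geq1$. Taking $A$ large proves (2).

\appendix

\section{Proof of Lemma \ref{decomp}}\label{appA}

We may assume $|D|=1$. Let ${\mathcal K}_D\subset\M$ be the convex hull of $\pm D$ and of all the matrices $Q_kD$. Its support function is
\[
h_D(M)=\max\Big(|M:D|,\ \max_{|k|=1}M:Q_kD\Big).
\]
We claim that $h_D(M)>0$ for every nonzero $M\in\M$. Otherwise $M:D=0$, and for all unit vectors $k$
\[
0\le M:P_kD=2\big(Mk\cdot Dk-(k\cdot Mk)(k\cdot Dk)\big).
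\]
The mean of the right side over the sphere is $2\big(\frac1n-\frac2{n(n+2)}\big)M:D=0$. So the right side vanishes identically, and
\[
|k|^2\,(Mk\cdot Dk)=(k\cdot Mk)(k\cdot Dk)\qquad\mbox{for all }k\in\R^n .
\]
The polynomial $|k|^2$ is irreducible over $\R$, so it divides one of the two quadratic forms on the right. Then $M$ or $D$ is a multiple of the identity. This is impossible for a nonzero trace-free matrix, and the claim follows.

The function $h_D(M)$ is continuous in $(D,M)$. By compactness, $h_D(M)\ge c|M|$ with $c$ depending only on $n$. Thus ${\mathcal K}_D$ contains the ball of radius $c$ about the origin. Since $\dim\M=J-1$, Carath\'eodory's theorem writes each point of this ball as a convex combination of at most $J$ of the generating matrices. The lemma follows by homogeneity in $\rho$.

\section{Proof of Lemma \ref{step}}\label{appB}

Write $D=Du(x)$, $a=Dk-(k\cdot Dk)k$ and $s=\la k\cdot x$. The field
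\[
w=-2\la^{-2}\dv\big[m\,(a\otimes k-k\otimes a)\cos s\big]
\]
is solenoidal, being the divergence of an antisymmetric matrix. It satisfies
\[
w=O(\la^{-1}),\qquad\na w=2m\cos s\;a\otimes k+O(\la^{-1}).
\]
Put $\tilde u=u+w$ and $\tilde\mu=\mu/(1+m\cos s)$. Then
\[
D\tilde u=Q_kD+(1+m\cos s)P_kD+O(\la^{-1}).
\]
The mean of $(1+m\cos s)^{-1}$ in $s$ is $(1-m^2)^{-1/2}$. So we may write
\[
\frac1{1+m\cos s}-1=g(m)+h(m,s),\qquad g(m)=(1-m^2)^{-1/2}-1,
\]
where $h$ has mean zero in $s$ and $|h|\le c|m|$. It follows that
\begin{equation}\label{newstress}
2\tilde\mu D\tilde u=2\mu D+2\mu g\,Q_kD+2\mu h\,(k\cdot Dk)I+hM+O(\la^{-1}),
\end{equation}
where $M=2\mu\big(Q_kD-(k\cdot Dk)I\big)$ is symmetric and $Mk=0$.

We now approximate $hM$ by a divergence-free matrix. Let $H(m,s)$ be the periodic function of mean zero with $\pa_s^2H=h$. Note that $H(0,s)=0$. Put
\begin{gather*}
\Phi_{iljr}=M_{ij}k_lk_r-M_{lj}k_ik_r-M_{ir}k_lk_j+M_{lr}k_ik_j,\\
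\Sigma_{ij}=\la^{-2}\sum_{l,r}\pa_{x_l}\pa_{x_r}\big[\Phi_{iljr}\,H(m,\la k\cdot x)\big].
\end{gather*}
The array $\Phi$ is antisymmetric in $(j,r)$ and symmetric under exchange of the pairs $(i,l)$ and $(j,r)$. So $\Sigma$ is symmetric and $\dv\Sigma=0$. Since $Mk=0$, we have $\sum_{l,r}\Phi_{iljr}k_lk_r=M_{ij}$, and therefore $\Sigma=hM+O(\la^{-1})$.

By \eqref{newstress}, the smooth symmetric matrix
\[
Z=\tilde u\otimes\tilde u-u\otimes u-2\tilde\mu D\tilde u+2\mu D+2\mu g\,Q_kD+2\mu h\,(k\cdot Dk)I+\Sigma
\]
is $O(\la^{-1})$, and it is supported in ${\rm supp}\,m$. Define
\[
\tilde p=p+2\mu h\,(k\cdot Dk)-\tfrac1n{\rm tr}\,Z,\qquad
\tilde\rho=\rho-2\mu g\,Q_kD+Z-\tfrac1n({\rm tr}\,Z)I .
\]
Then $\tilde\rho$ takes values in $\M$, and
\[
\tilde u\otimes\tilde u-2\tilde\mu D\tilde u-\tilde\rho+\tilde pI=u\otimes u-2\mu Du-\rho+pI-\Sigma .
\]
So \eqref{approx} holds for the new quadruple, and the stated estimates follow from the formulas above.

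\end{document}
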